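\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[text={6.5in,9.0in},centering]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\bar{\mathcal{G}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hZ}{\hat Z}
\newcommand{\mh}{\hat m}
\newcommand{\Ifl}{I_{\mathrm{flat}}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
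\DeclareMathOperator{\Cov}{Cov}

\title{Spatial covariance of flat KPZ, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the decay of the spatial covariance of the KPZ equation with flat
initial profile when time and distance vary together. As $|x|/t^{2/3}\to\infty$,
uniformly in $t\ge1$,
\[
\log\Big(t^{-2/3}\Cov[h(t,x),h(t,0)]\Big)\sim
\begin{cases}
-|x|^3/(6t^2), & |x|\le t,\\
-x^2/(4t)+t/12, & |x|\ge t.
\end{cases}
\]
For bounded $|x|/t$ we identify the next term. It comes from an inverse moment of
the stochastic heat equation and has exact order $\min(|x|,t)^{3/2}/t$. We also show
that the fixed-time asymptotic of Chen--Jim\'enez holds uniformly as
$|x|/t\to\infty$, with relative correction $-3t/|x|$. In the long-time limit we obtain
$\log\Cov[\cA_1(u),\cA_1(0)]=-\frac43u^3+\frac{8\sqrt2}{3}u^{3/2}+O(u^{21/16})$
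for the Airy$_1$ process, which sharpens both bounds of Basu--Busani--Ferrari.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\xi$ be a space--time white noise and let $h$ solve the KPZ equation \cite{KPZ}
\[
\partial_th=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi,\qquad h(0,\cdot)=0 .
\]
This means that $h=\log Z$, where $Z$ is the mild solution of the stochastic heat equation
\[
\partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad Z(0,\cdot)=1 .
\]
Our subject is the covariance $\cC_t(x)\coloneqq\Cov[h(t,x),h(t,0)]$.

Its decay is known in two limits. Following the narrow-wedge result of Gu--Pu
\cite{GP}, Chen--Jim\'enez \cite[Theorem~1.1]{CJ} proved that for each \emph{fixed}
$t$, as $|x|\to\infty$,
\begin{equation}\label{E:CJ}
\cC_t(x)\sim\kappa(t)\,\Ifl(t,x),\qquad
\kappa(t)\coloneqq\big(\E[Z(t,0)^{-1}]\big)^2,\qquad
\Ifl(t,x)\coloneqq\int_0^tp_{2r}(x)\,\ud r,
\end{equation}
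where $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$. If instead $t\to\infty$ first, then
\begin{equation}\label{E:Airy-limit}
t^{-1/3}\big(h(t,2ut^{2/3})+t/24\big)\Longrightarrow\cA_1(u)
\end{equation}
locally uniformly in $u$ \cite{Wu,MQR} (see also \cite{QS,Vir}). For the limit,
Basu--Busani--Ferrari \cite{BBF} proved
\begin{equation}\label{E:BBF}
e^{-\frac43u^3-Cu\log u}\le\Cov[\cA_1(u),\cA_1(0)]\le e^{-\frac43u^3+Cu^2}
\qquad\text{for large }u .
\end{equation}
Gu--Quastel--Xian \cite{GQX} and Zhang \cite{Zha} recently transferred this exponent
to the probability that two geodesics coalesce. These results do not say where the
Gaussian decay \eqref{E:CJ} gives way to the cubic decay \eqref{E:BBF}. We show that
this happens exactly at $|x|=t$. For $a\in\R$, put
\[
m_a(t)\coloneqq\E[Z(t,0)^a],\qquad \mh_a(t)\coloneqq e^{at/24}m_a(t),\qquad
\Psi(v)\coloneqq\begin{cases}|v|^3/6,&|v|\le1,\\ v^2/4-1/12,&|v|\ge1.\end{cases}
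\]

\begin{theorem}[From cubic to Gaussian decay]\label{T:main}
Fix $K\ge1$. There are $c,C>0$ such that for all $t\ge1$ and $t^{2/3}\le|x|\le Kt$,
with $\theta\coloneqq\min(|x|/t,1)$ and $\Lambda\coloneqq\theta^3t$,
\begin{equation}\label{E:main}
e^{-C\Lambda^{7/16}}\le
\frac{\cC_t(x)}{t^{2/3}\,\mh_{-\theta}(t)^2\,e^{-t\Psi(x/t)}}\le C\Lambda^C ,
\end{equation}
and
\begin{equation}\label{E:main-m}
c\Lambda^{1/2}-C\le\log\mh_{-\theta}(t)\le C\Lambda^{1/2}.
\end{equation}
\end{theorem}

By \eqref{E:main-m}, the inverse moment dominates both error factors in
\eqref{E:main}, so it is the true second-order term. For $|x|\ge t$ the denominator
in \eqref{E:main} equals $t^{2/3}\kappa(t)e^{-x^2/(4t)}$. For $|x|<t$, the moment of
order $-1$ in \eqref{E:CJ} is replaced by the moment of order $-|x|/t$. The next
theorem covers all larger distances.

\begin{theorem}[Uniform exact asymptotic]\label{T:far}
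Fix $t_0>0$. There are $K,C<\infty$ such that for all $t\ge t_0$ and $|x|\ge Kt$,
\[
\left|\frac{\cC_t(x)}{\kappa(t)\,\Ifl(t,x)}-1+\frac{3t}{|x|}\right|
\le C\Big(\frac{t}{|x|}\Big)^{3/2}.
\]
\end{theorem}

Thus \eqref{E:CJ} holds uniformly as $|x|/t\to\infty$, and it fails along every ray
$x=vt$ with $|v|$ large and fixed.

\begin{corollary}[Decay rate, growth of $\kappa$, and Airy$_1$]\label{C:main}\leavevmode
\begin{enumerate}
\item[(i)] As $|x|/t^{2/3}\to\infty$, uniformly in $t\ge1$, we have
$\log\big(t^{-2/3}\cC_t(x)\big)\sim-t\Psi(x/t)$.
\item[(ii)] For large $t$, $c\sqrt t\le\log\kappa(t)-t/12\le C\sqrt t$.
\item[(iii)] As $u\to\infty$,
$\log\Cov[\cA_1(u),\cA_1(0)]=-\frac43u^3+\frac{8\sqrt2}{3}u^{3/2}+O(u^{21/16})$.
\end{enumerate}
\end{corollary}

Part (ii) answers, on the logarithmic scale, a question raised in \cite{CJ}. A
correction of order $u^{3/2}$ as in (iii) was previously found from exact formulas for
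the endpoint of a single geodesic \cite{BL}. We do not obtain an asymptotic equivalent
of $\cC_t(x)$ when $|x|/t$ stays bounded, and we do not expect the exponent $7/16$ to
be optimal.

\begin{remark}[Strategy and related ideas]
We first write $-\cC_t'(x)$ as the probability that two polymers end in reversed order.
Identities of this kind go back to the integration by parts of Gu--Quastel \cite{GQ};
see \cite{RSZZ} for the O'Connell--Yor polymer and \cite{GQX,Zha} for the directed
landscape. We need a version for nonlinear functions of both heights, and prove it by
shifting the noise.

For the upper bound we decompose at the first meeting of the polymers, as \cite{BBF}
does for geodesics. Kahane's convexity inequality takes the place of the BK inequality;
a different substitute is given in \cite{GHZ}. The lower bound in \cite{BBF} combines
Hoeffding's formula, association and a two-point Fredholm determinant. We keep the first
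two tools, but no determinant is available. Instead we reduce the problem to one polymer,
condition on its partition function being small, and raise the narrow-wedge profile by a
Cameron--Martin shift. The shift has the tent shape familiar from the upper-tail theory
of line ensembles \cite{GH,Dau}.
\end{remark}

\paragraph{Organization of the paper.}
Section~\ref{S:cross} proves the crossing representation. Section~\ref{S:moments}
contains the one-point bounds, including \eqref{E:main-m}. Sections~\ref{S:frac} and
\ref{S:end} give the main estimates for the upper and the lower bound. The theorems and
the corollary are proved in Section~\ref{S:decay}. By symmetry we take $x\ge0$. Constants
$c,C$ may change from line to line and may depend on $K$, $t_0$ and fixed moment orders.
We write $\Norm{\cdot}_k$ for the $L^k(\Omega)$ norm.

\section{Crossing representation and basic bounds}\label{S:cross}

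\subsection{Polymer notation and known inputs}

Let $\cG(t,x;s,y)$ be the Green's function of the stochastic heat equation and let
$\bG(t,x;s,y)=\cG(t,x;s,y)/p_{t-s}(x-y)$. We use its standard properties \cite{AJRS}:
the Chapman--Kolmogorov identity, total positivity, independence over disjoint time
intervals, and invariance in law under translations, reflections and shears. For
$0\le s\le t$ put
\[
U^x_s(y)=\cG(s,y;0,x),\qquad V_s(y)=\int_\R\cG(t,z;s,y)\,\ud z,\qquad
Z_t(x)=V_0(x)=\ip{U^x_s}{V_s}.
\]
By time reversal the process $Z_t(\cdot)$ has the law of $Z(t,\cdot)$, and we work with
it from now on. The process $V_s$ has the law of $Z_{t-s}$ and is independent of the
$U_s^x$. We write $U_s^x(I)=\int_IU^x_s$. A hat on a partition function means
multiplication by $e^{\tau/24}$ for each path of duration $\tau$. The process
\[
g_t(y)\coloneqq\log\bG(t,y;0,0)+t/24
\]
is stationary in $y$, and $\hZ_t(0)=\int e^{g_t}p_t$.

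\paragraph{Moments.} If $\bG$ has duration $\tau$ and $k\in\R$, then
\begin{equation}\label{E:crude}
\E[\bG^k]+m_k(\tau)\le Ce^{C\tau},\qquad\text{and}\qquad
\Norm{\bG-1}_k\le C\tau^{1/4}e^{C\tau}\quad(k\ge2).
\end{equation}
See \cite{AJRS,CD}; the case $k<0$, $\tau>1$ is contained in Lemma~\ref{L:neg}. For fixed
$t$, the BDG inequality in the mild equations shows that $\bG(s,\cdot\,;0,x)$ and
$V_s(\cdot)$ are $\frac12$-H\"older in $L^k$, uniformly in $s\le t$, and that
$s\mapsto V_s(y)$ is $\frac14$-H\"older in $L^k$.

\paragraph{Path measures.} Both $Z_t(x)$ and $\bG$ are total masses of random measures on
paths \cite{AKQ,BC}. The mass $Z_t(x;A)$ of a set $A$ is the $L^2$ limit of the
Feynman--Kac expectation over $B\in A$ with spatially mollified noise. For $\bG$, the
Brownian motion $B$ is replaced by a bridge. The mass of $A$ depends only on the noise in
the region visited by the paths of $A$. Masses of sets of paths, or of pairs of paths, are
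increasing in the noise. They are therefore positively \emph{associated} by Pitt's
theorem \cite{Pitt}.

Let $f$ be piecewise linear with $f(0)=0$. By the Cameron--Martin formula, weighting paths
by $\exp(\int f'\ud B-\frac12\int f'^2)$ amounts to replacing $\xi(s,y)$ by
$\xi(s,y+f(s))$. This preserves the law of the process $Z_t(\cdot)$. In particular, if
$\int f'^2=1$, $a>0$ and $b\ge0$, then
\begin{equation}\label{E:shear}
\E\Big[Z_t\Big(x;\int f'\ud B\ge b\Big)^a\Big]\le e^{-ab^2/2}m_a(t),\qquad
\E[U^x_t(I)^a]\le e^{-a\operatorname{dist}(x,I)^2/(2t)}m_a(t).
\end{equation}
The analogue of the first bound holds for $\bG$ when $f$ vanishes at both ends.

\paragraph{Integrable inputs.} Besides \eqref{E:Airy-limit}, we use the following results.
\begin{enumerate}
\item[(I1)] \cite[Theorem~1.1]{GL} For every $a>0$, $t^{-1}\log\mh_a(t)\to a^3/24$ as $t\to\infty$.
\item[(I2)] \cite{ACQ,BG,RRV} Let $\lambda_1<\lambda_2<\cdots$ be the Dirichlet eigenvalues
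of $-\partial_y^2+y+\sqrt2\,\dot W(y)$ on $\R_+$, where $\dot W$ is a white noise. For $z\ge0$,
\[
\E\exp\big(-ze^{t/24}\cG(t,0;0,0)\big)=\E\prod_{k\ge1}\big(1+ze^{-(t/2)^{1/3}\lambda_k}\big)^{-1}.
\]
\item[(I3)] \cite[Theorem~1.11]{CG2} For $t\ge1$ and $s\ge0$, $\P(g_t(0)\ge st^{1/3})\le Ce^{-cs^{3/2}}$.
\item[(I4)] \cite{CH} For $t\ge1$, $\log\cG(t,\cdot\,;0,0)$ has the law of the top curve $h_1$
of a line ensemble with the following property. Given the other curves and the values of $h_1$
outside a bounded open interval, $h_1$ is a standard Brownian bridge on that interval,
reweighted by $\exp(-\int e^{h_2-h_1})$.
\end{enumerate}

The \emph{segment} of $\bG(s',y';s,y)$ is the line segment from $(s,y)$ to $(s',y')$. The
segment of $Z_t(x)$ is $[0,t]\times\{x\}$.

\begin{lemma}[Separated factors]\label{L:sep}
Let $F,F'$ be products of a bounded number of factors, each of which is $\log Z_t(y)$ or a
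fixed power of some $Z_t(y)$ or of some $\bG$ with times in $[0,t]$. Suppose that at almost
every time the segments of $F$ are at distance at least $d$ from those of $F'$. Then
$|\Cov[F,F']|\le C(t/d)e^{Ct-d^2/(8t)}$.
\end{lemma}

\begin{proof}
We argue as in \cite[Proposition~2.1]{CJ}. The Malliavin derivative of the Green's function is
$D_{r,z}\cG(s',y';s,y)=\cG(s',y';r,z)\cG(r,z;s,y)$. By \eqref{E:crude} and H\"older's
inequality, $\Norm{D_{r,z}F}_2\le Ce^{Ct}\sum_iq_i(r,z)$, where $q_i(r,\cdot)$ is a Gaussian
density of variance at most $t$ centered on the $i$th segment. The Clark--Ocone formula gives
$|\Cov[F,F']|\le\iint\Norm{DF}_2\Norm{DF'}_2$. Finally, $p_\sigma(d)\le d^{-1}e^{-d^2/(8t)}$
for $\sigma\le2t$.
\end{proof}

\subsection{The crossing identity}

For $x>0$ define
\begin{gather*}
\Delta_s(y,y')=U^0_s(y)U^x_s(y')-U^0_s(y')U^x_s(y),\qquad
N_s=\iint_{y>y'}U^0_s(y)U^x_s(y')V_s(y)V_s(y')\,\ud y\,\ud y',\\
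\cK_{s,\delta}(y,y')=\iint_{z>z'}\cG(s+\delta,z;s,y)\,\cG(s+\delta,z';s,y')\,
V_{s+\delta}(z)V_{s+\delta}(z')\,\ud z\,\ud z'.
\end{gather*}
By total positivity, $\Delta_s(y,y')\ge0$ for $y<y'$. We have
$N_{s+\delta}=\iint U^0_s(y)U^x_s(y')\cK_{s,\delta}(y,y')$ and
$\cK_{s,\delta}(y,y')+\cK_{s,\delta}(y',y)=V_s(y)V_s(y')$. Hence
\begin{equation}\label{E:incr}
N_{s+\delta}-N_s=\iint_{y<y'}\Delta_s(y,y')\,\cK_{s,\delta}(y,y')\,\ud y\,\ud y'\ge0 ,
\end{equation}
where $\Delta_s$ and $\cK_{s,\delta}$ are independent. Set
\[
N(x)\coloneqq N_t,\qquad \Pi(x)\coloneqq\frac{N(x)}{Z_t(0)Z_t(x)} .
\]
Thus $\Pi(x)$ is the quenched probability that independent polymers from $0$ and $x$ end in
reversed order. Since $\Delta_t\ge0$ on $\{y<y'\}$, we have $0\le\Pi\le\frac12$.

\begin{proposition}[Crossing identity]\label{P:cross}
Let each of $f_1,f_2$ be the logarithm or a real power. For $x\ge0$,
\[
\Cov\big[f_1(Z_t(0)),f_2(Z_t(x))\big]
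=\int_x^\infty\E\big[f_1'(Z_t(0))\,f_2'(Z_t(x'))\,N(x')\big]\,\ud x'.
\]
In particular $\cC_t(x)=\int_x^\infty\E[\Pi(x')]\,\ud x'$, which is nonincreasing in $x\ge0$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $t$. Put $\Gamma(x)=\E[f_1(Z_t(0))f_2(Z_t(x))]$.
It suffices to show, for bounded $f_i$ with two bounded derivatives, that
\begin{equation}\label{E:deriv}
-\Gamma'(x)=\E[\Xi\,N(x)],\qquad \Xi\coloneqq f_1'(Z_t(0))f_2'(Z_t(x)),
\end{equation}
as distributions on $(0,\infty)$. Indeed, the integrated form of \eqref{E:deriv} on a bounded
interval extends to logarithms and powers by truncation and \eqref{E:crude}. The covariance
vanishes at infinity by Lemma~\ref{L:sep}.

\emph{Step I: shifting the noise.} Fix $\varepsilon>0$ and write
$\phi^\pm=\phi(\cdot\pm\varepsilon)$. Let $T_s$ be the measure-preserving operation that shifts
the noise by $\varepsilon$ at times after $s$. Thus $T_sU^x_s=U^x_s$ and $T_sV_s=V_s^-$. For
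$F,G\in\mathbb D^{1,2}$,
\[
\E[F\,T_0G]-\E[F\,T_tG]
=\int_0^t\!\int_\R\E\big[D_{s,y}F\cdot T_s(D_{s,y+\varepsilon}G-D_{s,y}G)\big]\,\ud y\,\ud s .
\]
For Wick exponentials of $\xi(\phi)$ and $\xi(\psi)$, this follows by differentiating
$\E[F\,T_sG]=\exp(\int_0^s\ip{\phi_r}{\psi_r}\ud r+\int_s^\infty\ip{\phi_r}{\psi_r^+}\ud r)$
in $s$. The general case follows by density.

Write $U=U^0_s$, $W=U^x_s$, $V=V_s$, and recall that $D_{s,y}Z_t(x)=W(y)V(y)$. We apply the
formula to $f_1(Z_t(0))$ and $f_2(Z_t(x))$ in both orders:
\begin{align*}
\Gamma(x-\varepsilon)-\Gamma(x)&=\int_0^t\E\big[f_1'(\ip UV)\,f_2'(\ip W{V^-})\,S(U,W)\big]\,\ud s,\\
\Gamma(x+\varepsilon)-\Gamma(x)&=\int_0^t\E\big[f_1'(\ip U{V^-})\,f_2'(\ip WV)\,S(W,U)\big]\,\ud s,
\end{align*}
where $S(U,W)=\ip{UV}{(WV^-)^+-WV^-}$. By Plancherel's theorem,
\[
|S(U,W)|\le C\varepsilon^{2/3}|UV|_{1/3}\,|WV^-|_{1/3},\qquad
|\phi|_{1/3}^2\coloneqq\iint\frac{|\phi(y)-\phi(y')|^2}{|y-y'|^{5/3}}\,\ud y\,\ud y'.
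\]
Each of $UV$ and $WV^-$ is a translate of $p_s$ times a field that is bounded and
$\frac12$-H\"older in $L^4$. By Minkowski's inequality its seminorm is $O(s^{-5/12})$ in $L^4$.
So $\Norm{S(U,W)}_2\le C\varepsilon^{2/3}s^{-5/6}$. Moreover
$\Norm{\ip W{V^--V}}_2\le C\varepsilon^{1/2}$, and both bounds hold with $U$ and $W$ exchanged.
Since $S(U,W)-S(W,U)=\int(UW^+-U^+W)V^2$, subtraction gives, uniformly in $x,\varepsilon>0$,
\begin{equation}\label{E:shift}
\Gamma(x-\varepsilon)-\Gamma(x+\varepsilon)
=\E\Big[\Xi\int_0^t\!\int_\R\Delta_s(y,y+\varepsilon)V_s(y)^2\,\ud y\,\ud s\Big]+O(\varepsilon^{7/6}).
\end{equation}

\emph{Step II: averaging over the shift.} Let $Q_\delta(\varepsilon)=\int_\varepsilon^\infty p_{2\delta}$,
so that $\int_0^\infty2\varepsilon Q_\delta(\varepsilon)\,\ud\varepsilon=\delta$. The integrand of
$\cK_{s,\delta}(y,y')$, divided by $p_\delta(z-y)p_\delta(z'-y')$, is within
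$C(\delta^{1/4}+|z-y|^{1/2}+|z'-y|^{1/2})$ of $V_s(y)^2$ in $L^1$. By Cauchy--Schwarz,
\[
\Norm{\cK_{s,\delta}(y,y+\varepsilon)-Q_\delta(\varepsilon)V_s(y)^2}_1
\le C\delta^{1/4}e^{-\varepsilon^2/(16\delta)} .
\]
The It\^o term in $\E[U^0_s(y)U^x_s(y')]$ is symmetric in $(y,y')$, so it cancels in
$\E\Delta_s$. Therefore
$\int\E\Delta_s(y,y+\varepsilon)\,\ud y=p_{2s}(x-\varepsilon)-p_{2s}(x+\varepsilon)$.
The integral of this over $s\in[0,t]$ is at most $\varepsilon$, and over $[t-\delta,t]$ it is at
most $C\delta\varepsilon$.

Now integrate \eqref{E:shift} against $\delta^{-1}Q_\delta(\varepsilon)\,\ud\varepsilon$. Since
$\Delta_s(y,y+\varepsilon)$ is nonnegative and independent of the noise after time $s$,
\eqref{E:incr} gives
\[
\frac1\delta\int_0^\infty\big(\Gamma(x-\varepsilon)-\Gamma(x+\varepsilon)\big)Q_\delta(\varepsilon)\,\ud\varepsilon
=\E\Big[\frac\Xi\delta\int_0^{t-\delta}(N_{s+\delta}-N_s)\,\ud s\Big]+O(\delta^{1/12}).
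\]
As $\delta\downarrow0$, the left side tends to $-\Gamma'$ as a distribution. For the right side,
let $B,B'$ be independent Brownian motions from $0$ and $x$, with expectation $\mathbf E$. Then
\begin{equation}\label{E:EN}
\E[N_s]=\mathbf E\big[e^{\mathsf L};\,B_s>B_s'\big],\qquad
\mathsf L=\int_0^t\delta_0(B_r-B'_r)\,\ud r .
\end{equation}
This is continuous in $s$ and vanishes at $s=0$. As $N_s$ is nondecreasing, it is continuous in
$L^1$. So the right side tends to $\E[\Xi N(x)]$, boundedly in $x$. This proves \eqref{E:deriv}.
\end{proof}

\begin{lemma}[Spatial increments under a tilt]\label{L:inc}
For all $t>0$ and $a,b,y,z\in\R$,
\begin{equation}\label{E:inc}
\E\big[Z_t(z)^a\,(Z_t(y)/Z_t(z))^b\big]\le m_a(t)\,e^{|b(a-b)||y-z|/2}.
\end{equation}
If $0<a\le A$, $I$ is an interval of length at most $Aa^{-2}$, and $\nu,\nu'$ are probability
measures on a common unit interval, then
\begin{equation}\label{E:sup}
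\E\sup_{y\in I}Z_t(y)^a\le C_A\,m_a(t),\qquad
\E\big[(\ip\nu{Z_t}\ip{\nu'}{Z_t})^{a/2}\big]\ge c_A\,m_a(t).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{P:cross} and $\Pi\le\frac12$, the logarithm of the left side of \eqref{E:inc}
is Lipschitz in $|y-z|$ with constant $|b(a-b)|/2$. This gives \eqref{E:inc}.

Tilt $\P$ by $Z_t(z)^a/m_a(t)$ and put $X=a\log(Z_t(y)/Z_t(z))$. If $\delta=a^2|y-z|\le1$, then
\eqref{E:inc} bounds the tilted mean of $e^{2|X|/\sqrt\delta}$ by a constant. Hence
$\E|Z_t(y)^{a/4}-Z_t(z)^{a/4}|^4\le C\delta^2m_a(t)$, and Kolmogorov's criterion gives the first
bound in \eqref{E:sup}. If $|y-z|\le1$, then \eqref{E:inc} with $b=-1$ shows that the tilted mean
of $X$ is at least $-C_A$. The second bound follows from Jensen's inequality.
\end{proof}

\section{Moment and inverse-moment bounds}\label{S:moments}

We need bounds that stay accurate when the order of the moment is as small as $t^{-1/3}$.

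\begin{lemma}[Raising the profile]\label{L:lift}
Let $t\ge1$, and let $\varphi\ge0$ be continuous, piecewise $C^2$ and compactly supported. For
every measurable $F\ge0$,
\[
\E[F(g_t)]\ge\E\Big[F(g_t+\varphi)\exp\Big(\int g_t\,\ud\varphi'-J(\varphi)\Big)\Big],\qquad
J(\varphi)\coloneqq\frac1t\int\varphi+\frac12\int\varphi'^2 .
\]
\end{lemma}

\begin{proof}
Use (I4) on an interval containing the support of $\varphi$, and shift the bridge by $\varphi$.
The weight $\exp(-\int e^{h_2-h_1})$ can only increase. The Cameron--Martin density is
$\exp(\int h_1\,\ud\varphi'-\frac12\int\varphi'^2)$, and $h_1(y)=g_t(y)-y^2/(2t)+\text{const}$.
\end{proof}

The next proof combines the use of (I2) for lower tails \cite{CG1} with the test-function method
of \cite{RRV}.

\begin{lemma}[Inverse moments: upper bound]\label{L:neg}
There is $C$ such that for all $t\ge1$ and $a>0$,
\[
\log\mh_{-a}(t)\le\log\E[e^{-ag_t(0)}]\le C+C(a^{3/2}+a^2)\,t^{1/2}.
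\]
\end{lemma}

\begin{proof}
The first inequality is Jensen's. Put $b=a(t/2)^{1/3}$. By H\"older's inequality we may assume
$b\ge1$. Let $n=\lceil a\rceil+2$ and $X=e^{t/24}\cG(t,0;0,0)\le e^{g_t(0)}$. Keeping $n$ factors
in (I2) gives
\[
\E[X^{-a}]=\frac1{\Gamma(a)}\int_0^\infty z^{a-1}\E[e^{-zX}]\,\ud z
\le\frac{\Gamma(n-a)}{\Gamma(n)}\,\E[e^{b\lambda_n}]\le\E[e^{b\lambda_n}].
\]
Apply the min--max principle to normalized bump functions on the intervals $[(j-1)\ell,j\ell]$,
$j\le n$. It gives $\lambda_n\le C\ell^{-2}+n\ell+\max_{j\le n}G_j$, where the $G_j$ are centered
Gaussians of variance $C/\ell$. With $\ell=\sqrt{b/n}$ we get
$\log\E[e^{b\lambda_n}]\le Cn+Cb^{3/2}n^{1/2}$. Since $n\le Cb$, the lemma follows.
\end{proof}

Together with (I3), Lemma~\ref{L:neg} gives
\begin{equation}\label{E:tight}
\sup_{t\ge1}\E\exp\big(t^{-1/3}|g_t(0)|\big)<\infty .
\end{equation}

\begin{lemma}[Positive moments]\label{L:pos}
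Fix $A\ge1$. There is $C=C_A$ such that for $0<a\le A$,
\[
\mh_a(t)\le(2+a^3t)^Ce^{a^3t/24}\quad(t\ge0),\qquad
\mh_a(t)\ge e^{a^3t/24-Cat^{1/3}}\quad(t\ge1).
\]
Moreover, $\mh_{-a}(t)\ge1$ and $\mh_{-a}(s+t)\le\mh_{-a}(s)\,\mh_{-a}(t)$.
\end{lemma}

\begin{proof}
Write $Z_{s+t}(0)=Z_s(0)\ip\rho V$, where $\rho=U^0_s/Z_s(0)$ and $V$ is an independent copy of
$Z_t$. By Jensen's inequality, $m_{-a}$ is submultiplicative, and $m_a$ is supermultiplicative for
$a\le1$. So (I1) gives $\mh_a(t)\le e^{a^3t/24}$ for $a\le1$. Letting $a\downarrow0$ gives
$\E\log\hZ_t(0)\le0$, and hence $\mh_{-a}\ge1$.

Let $a>1$. By \eqref{E:shear}, the intervals $[i,i+1]$ with $|i|>C(1+t)$ contribute at most
$\frac12m_a(t)^{1/a}$ to $\sum_i\Norm{U^0_t([i,i+1])}_a$. The whole sum is at least $m_a(t)^{1/a}$.
So some unit interval $I$ has $\E[U^0_t(I)^a]\ge(2+t)^{-C}m_a(t)$. By \eqref{E:sup},
\[
m_a(2t)\ge\E\Big[\Big(\int_IU^0_tV\Big)^a\Big]\ge(2+t)^{-C}m_a(t)^2 .
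\]
Iterating and using (I1), we get $\log\mh_a(t)\le a^3t/24+C\sum_{j\ge0}2^{-j}\log(2+2^jt)$. This is
the upper bound.

For the lower bound, note that $\hZ_t(0)\ge p_t(1)\exp\int_0^1g_t$. Apply Lemma~\ref{L:lift} with
$F(g)=\exp(a\int_0^1g)$ and $\varphi(y)=(at/2-|y|)_+^2/(2t)$. Here $J(\varphi)=a^3t/12$ and
$a\int_0^1\varphi\ge a^3t/8-a^2/4$. By stationarity, $\E\int g_t\,\ud\varphi'=0$. Jensen's
inequality and \eqref{E:tight} finish the proof.
\end{proof}

\begin{lemma}[Paths leaving a corridor]\label{L:exit}
Let $t\ge2$, $\tau\in[t/2,t]$ and $w\ge t^{2/3}$. Consider the path measure of $Z_\tau(0)$, or of a
$\bG$ of duration $\tau$. Let $X$ be $e^{\tau/24}$ times the mass of the paths that move farther
than $w$ from its segment. Then, for all $H\in\R$,
\[
\P(X\ge e^{-H})\le C\exp\big(t^{-1/3}(H-cw^2/t)\big).
\]
\end{lemma}

\begin{proof}
Expand the deviation from the segment in its L\'evy--Ciesielski series. If it exceeds $w$, then
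for some $k\ge0$ one of the $O(2^k)$ standard Gaussian coefficients of level $k$ exceeds
$c2^{k/4}w/\sqrt t$ in absolute value. Put $\eta=t^{-1/3}$, so that $\eta w^2/t\ge1$. By
subadditivity of $z\mapsto z^\eta$, \eqref{E:shear}, \eqref{E:tight} and Lemma~\ref{L:pos},
\[
\E[X^\eta]\le C\sum_{k\ge0}2^ke^{-c2^{k/2}\eta w^2/t}\le Ce^{-c\eta w^2/t}.
\]
Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{E:main-m}]
The upper bound is Lemma~\ref{L:neg}. For the lower bound we may assume that $\Lambda$ is large,
since $\mh_{-\theta}\ge1$. We use a grid construction known from last passage percolation
\cite{BGHK}. For a small constant $\varepsilon>0$ and a large constant $A$, let
\[
n=\lfloor\varepsilon\Lambda^{1/4}\rfloor,\qquad\tau=t/n,\qquad H=n\tau^{1/3},\qquad w=An\tau^{2/3}.
\]
Since $w^2/t=A^2H$ and $H\ge t^{1/3}$, Lemma~\ref{L:exit} shows that
$\hZ_t(0;\sup|B|>w)\le e^{-H}$ with probability at least $\frac12$.

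The process $\cA_1$ is continuous and $\P(\cA_1(0)<-1)>0$. So \eqref{E:Airy-limit} gives
$\delta>0$ such that
\[
\P\Big(\sup_{|y|\le\delta\tau^{2/3}}\hZ_\tau(y)\le e^{-\tau^{1/3}}\Big)\ge\delta
\qquad\text{for all large }\tau .
\]
In each of the $n$ time intervals of length $\tau$, impose $Cn$ translates of this event so as to
cover $[-w,w]$. All the events above are decreasing. By association they hold together with
probability at least $e^{-Cn^2}$, and then $\hZ_t(0)\le2e^{-H}$. Hence
$\log\mh_{-\theta}(t)\ge n^{2/3}\Lambda^{1/3}-Cn^2$, with $C$ independent of $\varepsilon$. For
small $\varepsilon$ this is at least $c\Lambda^{1/2}$.
\end{proof}

\section{Fractional moments of the crossing mass}\label{S:frac}

Until they meet, the two polymers can be placed in independent environments.

\begin{lemma}[Decoupling of disjoint paths]\label{L:BK}
For $x,s>0$, $\theta\in(0,1]$ and intervals $I,I'$,
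\[
\E\Big[\Big(\iint_{(I\times I')\cap\{y<y'\}}\Delta_s\Big)^\theta\Big]
\le\E[U^0_s(I)^\theta]\;\E[U^x_s(I')^\theta].
\]
\end{lemma}

\begin{proof}
Mollify the noise so that its spatial covariance $R_\varepsilon\ge0$ is supported in
$[-\varepsilon,\varepsilon]$. Let $X(B)=\int_0^s\xi_\varepsilon(r,B_r)\,\ud r$ and
$\mathsf L_\varepsilon=\int_0^sR_\varepsilon(B_r-B_r')\,\ud r$. Exchanging two paths after their
first meeting preserves their total weight. So the mollified integral of $\Delta_s$ equals
\[
\mathbf E\Big[\mathbf 1_M\mathbf 1_{\{B_s\in I,\,B_s'\in I'\}}\,e^{\mathsf L_\varepsilon}\,
e^{Y-\frac12\operatorname{Var}Y}\Big],\qquad Y(B,B')=X(B)+X(B'),
\]
where $M$ is the event that $B$ and $B'$ do not meet.

Let $\tilde Y(B,B')=X(B)+\tilde X(B')$, with $\tilde X$ an independent copy of $X$. Since
$R_\varepsilon\ge0$, the covariance kernel of $Y$ dominates that of $\tilde Y$ pointwise. Kahane's
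inequality \cite{Kah} states that lowering the covariance kernel increases the mean of a concave
function of such a Wick-normalized integral. Replace $Y$ by $\tilde Y$ and write
$e^{\mathsf L_\varepsilon}=1+(e^{\mathsf L_\varepsilon}-1)$. The $\theta$th moment is then at most
the mollified right side of the lemma plus
$(\mathbf E[\mathbf 1_M(e^{\mathsf L_\varepsilon}-1)])^\theta$. On $M$ we have
$\mathsf L_\varepsilon=0$ for small $\varepsilon$, and $e^{\mathsf L_\varepsilon}$ is bounded in
$L^2$. Let $\varepsilon\downarrow0$.
\end{proof}

In the notation of Theorem~\ref{T:main},
\begin{equation}\label{E:Psi}
t\Psi(x/t)=\frac{\theta x^2}{4t}-\frac{\theta^3t}{12}\ge\frac\Lambda6 .
\end{equation}

\begin{proposition}[Crossing mass]\label{P:frac}
In the setting of Theorem~\ref{T:main}, with $\hat N=e^{t/12}N$,
\[
\int_x^\infty\E[\hat N(x')^\theta]\,\ud x'\le C\Lambda^C\theta^{-2}e^{-t\Psi(x/t)} .
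\]
\end{proposition}

\begin{proof}
Let $\lambda=x/(2t)\in[\theta/2,K\theta/2]$, $\delta=t/\lceil\Lambda\rceil\le\theta^{-3}$ and
$I_i=\theta^{-2}[i,i+1)$. Start the second polymer at $x'\ge x$, and let
$s\in\{0,\delta,\dots,t-\delta\}$. By \eqref{E:incr}, subadditivity and Lemma~\ref{L:BK},
\begin{equation}\label{E:boxes}
\E[(N_{s+\delta}-N_s)^\theta]\le\sum_{i,j}\E[U^0_s(I_i)^\theta]\;\E[U^{x'}_s(I_j)^\theta]\;
\E\sup_{I_i\times I_j}\cK_{s,\delta}^\theta .
\end{equation}
For $s=0$ this is immediate, because $N_\delta=\cK_{0,\delta}(0,x')$.

Since $\mathbf 1_{z>z'}\le e^{\lambda(z-z')}$, we have
$\cK_{s,\delta}(y,y')\le e^{\lambda(y-y')}V^{(\lambda)}(y)V^{(-\lambda)}(y')$, where
\[
V^{(\pm\lambda)}(y)=\int e^{\pm\lambda(z-y)}\cG(s+\delta,z;s,y)V_{s+\delta}(z)\,\ud z .
\]
By the invariance stated before \eqref{E:shear}, each of these two processes has the law of
$e^{\lambda^2\delta/2}V_s$. Also $\theta\lambda^2\delta\le C$. Cauchy--Schwarz and \eqref{E:sup}
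therefore bound the last factor in \eqref{E:boxes} by $Ce^{\lambda(i-j)/\theta}m_{2\theta}(t-s)$.

By \eqref{E:shear} and completion of the square,
\[
\sum_ie^{\lambda i/\theta}\,\E[U^0_s(I_i)^\theta]\le C\Lambda^{1/2}e^{\theta\lambda^2s/2}m_\theta(s).
\]
The sum over $j$ obeys the same bound multiplied by $e^{-\theta\lambda x'}$. Lemma~\ref{L:pos} now gives
\[
e^{\theta t/12}\,\E[(N_{s+\delta}-N_s)^\theta]
\le C\Lambda^C\exp\Big(\Big(\frac{\theta^3}{12}+\theta\lambda^2\Big)s+\frac{\theta^3}{3}(t-s)-\theta\lambda x'\Big).
\]
Because $\lambda\ge\theta/2$, the right side is largest at $s=t$. Sum over the
$\lceil\Lambda\rceil$ values of $s$, integrate in $x'$, and use \eqref{E:Psi}.
\end{proof}

The two constraints $\theta\le1$ and $\theta\le2\lambda=x/t$ in this proof are the source of the
transition at $x=t$.

\section{Deviations of the polymer endpoint}\label{S:end}

\begin{proposition}[Endpoint lower bound]\label{P:end}
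Fix $K\ge1$. Let $\theta\in(0,1]$, let $\Lambda=\theta^3t$ be sufficiently large, and put
$L=\Lambda^{7/16}$. Let $\theta t/2\le\bar y\le K\theta t$, $I=[\bar y-\frac12,\bar y+\frac12]$ and
$\rho=U^0_t/Z_t(0)$. There is a deterministic number $D$ with
$0\le D\le\bar y^2/(2t)-\theta^2t/8+1/\theta$ such that
\[
\P\big(\rho(I)\ge e^{-D-CL/\theta}\big)
\ge\mh_{-\theta}(t)\exp\Big(\frac{\theta^3t}{24}-\frac{\theta\bar y^2}{2t}+\theta D-CL\Big).
\]
\end{proposition}

\begin{proof}
Write $g=g_t$ and $\hZ=\hZ_t(0)$. We often use that $L/\theta=\Lambda^{5/48}t^{1/3}$.

\emph{Step I: conditioning on a small partition function.} By Lemma~\ref{L:neg} with $a=2\theta$,
the event $\{\hZ^{-\theta}\ge e^{C_0\Lambda^{1/2}}\}$ contributes at most $\frac14$ to
$\mh_{-\theta}(t)\ge1$ if $C_0$ is large. The event $\{\hZ^{-\theta}<e^{-1}\}$ contributes at most
$e^{-1}$. Splitting the remaining range at the powers of $e$, we find $H$ with
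\[
-1\le\theta H\le C_0\Lambda^{1/2},\qquad
\P(\hZ\le e^{-H})\ge c\Lambda^{-1/2}\mh_{-\theta}(t)e^{-\theta H}.
\]
Let $w=C_1\theta^{-2}\Lambda^{3/4}$, so that $w^2/t=C_1^2\Lambda^{1/2}/\theta$. Take $C_1$ so large
that $w^2/(2t)\ge H$ and the bound in Lemma~\ref{L:exit} is $o(1)$ as $\Lambda\to\infty$. Define
\[
E=\big\{\hZ_t(0;\,\sup|B|\le w)\le e^{-H}\big\},\qquad\P_E=\P(\,\cdot\mid E).
\]
The event $E$ is decreasing and depends only on the noise in $\{|y|\le w\}$. Moreover,
\begin{equation}\label{E:PE}
\P(E)\ge c\Lambda^{-1/2}\mh_{-\theta}(t)e^{-\theta H}\ge e^{-C\Lambda^{1/2}} .
\end{equation}

We claim that, with $\P_E$-probability $1-o(1)$,
\begin{equation}\label{E:good}
\hZ\le2e^{-H},\qquad g(\bar y)\le L/\theta,\qquad
(2\pi t)^{-1/2}\int_0^{2\bar y}e^{g}\le e^{L/\theta}.
\end{equation}
By association, conditioning on $E$ lowers the probability of increasing events. So the first
bound follows from Lemma~\ref{L:exit} and the second from \eqref{E:tight}. For the third, cover
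$[0,2\bar y]$ by $C\Lambda^{1/3}$ intervals of length $t^{2/3}$ with centers $y_j$. The left side is
at most $e^{t^{1/3}}\sum_j\int e^{g(y)}p_t(y-y_j)\,\ud y$, and each integral has the law of $\hZ$.
By Lemma~\ref{L:pos}, its moment of order $t^{-1/3}$ is at most $C\Lambda^{1/3}$. Markov's
inequality proves the claim.

\emph{Step II: the conditioning has little effect far away.} We show that the negative part of $g$ satisfies
\begin{equation}\label{E:far}
\E_E[g(y)_-]\le C\theta^{-1}\Lambda^{1/2}(w/y)^{1/4}\le C\theta^{-1}L\,(\theta t/y)^{1/4},
\qquad0<y\le2\bar y .
\end{equation}
Let $X$ be any random variable with the law of $g_{\varepsilon t}(0)_-$, where
$1/t\le\varepsilon\le1$, and put $a=\theta\varepsilon^{-1/4}$. Lemma~\ref{L:neg} and \eqref{E:PE} give
$\E_E[e^{aX}]\le e^{C\Lambda^{1/2}}$. Since $\log^2$ is concave on $[e,\infty)$,
\begin{equation}\label{E:entropy}
\E_E[X^2]^{1/2}\le C\theta^{-1}\varepsilon^{1/4}\Lambda^{1/2}.
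\end{equation}
With $\varepsilon=1$, this proves \eqref{E:far} for $y\le8w$.

For $y>8w$ take $\varepsilon=4w/y\in[1/t,\frac12]$. By the Chapman--Kolmogorov identity and Jensen's inequality,
\[
g(y)\ge\int q(z)\big(g_{\varepsilon t}(z)+\tilde g(z)\big)\,\ud z,\qquad
\tilde g(z)=\log\bG(t,y;\varepsilon t,z)+\frac{(1-\varepsilon)t}{24},
\]
where $q$ is a Gaussian density with mean $4w$ and variance at most $t$. The term
$g_{\varepsilon t}$ is controlled by \eqref{E:entropy}. The region $z<3w$ has $q$-mass at most
$t/w^2\le\Lambda^{-1/2}$, so by \eqref{E:entropy} the term $\tilde g$ contributes at most
$C/\theta$ there.

Let $z\ge3w$. Restricting to paths within distance $w$ of the segment gives a variable
$\tilde g^{\,\circ}(z)\le\tilde g(z)$ that is independent of $E$. By \eqref{E:tight} and Lemma~\ref{L:exit},
\[
\P_E\big(\tilde g(z)<-L/\theta\big)\le\P\big(\tilde g^{\,\circ}(z)<-L/\theta\big)
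\le Ce^{-\Lambda^{5/48}}+Ce^{\Lambda^{5/48}-c\Lambda^{1/6}}\le C/\Lambda .
\]
Cauchy--Schwarz and \eqref{E:entropy} give $\E_E[\tilde g(z)_-]\le CL/\theta$. Since
$y\le2K\theta t$, this proves \eqref{E:far}.

\emph{Step III: the shift.} Put
\[
r=\frac{\theta t}2,\qquad\ell=r-w,\qquad R=\min\big(r,\sqrt{\bar y^2-2tH}\big),\qquad
D=\frac{\bar y^2-R^2}{2t}-H=\Big(\frac{\bar y^2-r^2}{2t}-H\Big)_+ .
\]
Then $D$ lies in the stated range. Since $2tH\le w^2$ and $w=o(r)$, we have
$\ell\le r-w^2/r\le R\le r$. Define
\[
\varphi(y)=\frac{(\ell-|y-\bar y|)_+^2}{2t}+\alpha\,(\ell-|y-\bar y|)_+,\qquad
\alpha=\frac{R^2-\ell^2}{2t\ell}\in[0,Cw/t].
\]
The function $\varphi(y)-y^2/(2t)$ is affine on $[\bar y-\ell,\bar y]$ and on
$[\bar y,\bar y+\ell]$, with bounded slopes. It equals $-H-D$ at $\bar y$. At $\bar y\pm\ell$ it is
at most $-w^2/(2t)\le-H$. So it is at most $-H$ on the support of $\varphi$.

Direct computation gives
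\[
J(\varphi)=\frac{2R^3}{3t^2}+\frac{(R-\ell)^3(3R+\ell)}{12\,\ell t^2},\qquad
\frac{2R^3}{3t^2}=\frac{\theta R^2}{2t}-\frac{\theta^3t}{24}+\frac{(r-R)^2(2R+r)}{3t^2}.
\]
The last terms in these two formulas are $O(w^3/t^2)=O(\Lambda^{1/4})$ and $O(w^4/(rt^2))=O(1)$. Thus
\begin{equation}\label{E:J}
J(\varphi)\le\frac{\theta\bar y^2}{2t}-\theta(H+D)-\frac{\theta^3t}{24}+CL .
\end{equation}
Finally,
\[
\int g\,\ud\varphi'=\frac1t\int_{\bar y-\ell}^{\bar y+\ell}g
+\alpha\big(g(\bar y-\ell)+g(\bar y+\ell)\big)-2\Big(\frac\ell t+\alpha\Big)g(\bar y).
\]

\emph{Step IV: conclusion.} By \eqref{E:far}, the negative parts of the first two terms in the last
display have $\P_E$-mean at most $CL$. Likewise $\E_E\int_Ig_-\le CL/\theta$. By Markov's
inequality there is an event $E'$ with $\P(E')\ge\frac12\P(E)$ on which \eqref{E:good} holds,
$\int g\,\ud\varphi'\ge-CL$, and $\int_Ig\ge-CL/\theta$. On $E'$, using $\log t\le CL/\theta$,
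\[
\int_\R e^{g+\varphi}p_t\le2e^{-H}+e^{-H+L/\theta},\qquad
\int_Ie^{g+\varphi}p_t\ge e^{-H-D-CL/\theta}.
\]
Let $F(g)$ be the indicator of $\{\int_Ie^gp_t\ge e^{-D-CL/\theta}\int_\R e^gp_t\}$, which is the
event in the proposition. For large $C$ we have $F(g+\varphi)=1$ on $E'$. Lemma~\ref{L:lift} gives
$\E[F(g)]\ge\frac12\P(E)e^{-J(\varphi)-CL}$. Now use \eqref{E:PE} and \eqref{E:J}.
\end{proof}

\section{Spatial decay: proofs of the main results}\label{S:decay}

\subsection{Covariance created in a boundary layer}

For probability measures $\rho,\sigma$ on $\R$, put
$\cC_T(\rho,\sigma)=\Cov[\log\ip\rho{Z_T},\log\ip\sigma{Z_T}]$. This is nonnegative by association.

\begin{lemma}[Boundary-layer covariance]\label{L:layer}\leavevmode
\begin{enumerate}
\item[(a)] For $T$ in a bounded set,
$\cC_T(\rho,\sigma)\ge c\iint\Ifl(T,y-y')\,\rho(\ud y)\,\sigma(\ud y')$.
\item[(b)] Fix $C_2$. Let $\theta\in(0,1]$, let $\Lambda$ be large, and put $L=\Lambda^{7/16}$ and
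$T=\theta^{-3}L$. Suppose that $\rho(I),\sigma(I)\ge e^{-C_2L/\theta}$ for some unit interval $I$.
Suppose also that $\sum_i\rho(I_i)^\theta\le3\Lambda$ for some partition of $\R$ into intervals of
length $\theta^{-2}$, and likewise for $\sigma$. Then $\cC_T(\rho,\sigma)\ge\theta^{-2}e^{-CL}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $D_{s,z}\log\ip\rho{Z_T}=\int p_s(z-y)X\,\rho(\ud y)$ with
$X=\bG(s,z;0,y)V_s(z)/\ip\rho{Z_T}$. Define $X'$ in the same way for $\sigma$. Let
$(\mathcal F_s)$ be the filtration of the noise. By Jensen's inequality and \eqref{E:crude},
\[
\E\big[\E[X|\mathcal F_s]\,\E[X'|\mathcal F_s]\big]\ge\exp(\E\log X+\E\log X')\ge c .
\]
The Clark--Ocone formula gives the claim.

(b) Let $X=\ip\rho{\hZ_T}$, $Y=\ip\sigma{\hZ_T}$ and $a=A\theta$, where $A\ge1$ satisfies
$A^3/4\ge2AC_2+1$. For $b\in\{a,4a\}$ we have $\E[X^b]\le C_A\Lambda\,\mh_b(T)$. For $b\ge1$ this is
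Jensen's inequality. For $b<1$ it follows from $X^b\le\sum_i\rho(I_i)^\theta\sup_{I_i}\hZ_T^b$ and
\eqref{E:sup}. The same holds for $Y$. By Lemma~\ref{L:pos},
\[
\E[X^a]\,\E[Y^a]\le C_A\Lambda^{C_A}e^{A^3L/12},\qquad\E[(XY)^{2a}]\le e^{C_AL}.
\]
On the other hand, \eqref{E:sup} and Lemma~\ref{L:pos} give
\[
\E[(XY)^a]\ge c_Ae^{-2AC_2L}\,\mh_{2a}(T)\ge\exp\big(A^3L/3-2AC_2L-C_AL^{1/3}\big).
\]
So $\Cov[X^a,Y^a]\ge1$ for large $\Lambda$.

Let $\mathcal H(s,s')=\Cov[\mathbf 1_{\log X>s},\mathbf 1_{\log Y>s'}]$, which is nonnegative by
association. Hoeffding's formula gives $\cC_T(\rho,\sigma)=\iint\mathcal H$ and
$\Cov[X^b,Y^b]=b^2\iint e^{b(s+s')}\mathcal H$. By Cauchy--Schwarz,
\[
\cC_T(\rho,\sigma)\ge\frac4{a^2}\,\frac{\Cov[X^a,Y^a]^2}{\Cov[X^{2a},Y^{2a}]}\ge\theta^{-2}e^{-CL}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

We proved \eqref{E:main-m} in Section~\ref{S:moments}. For \eqref{E:main}, note that
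$\theta^{-2}=t^{2/3}\Lambda^{-2/3}$.

\begin{proof}[Upper bound]
Let $x'\ge x$ and $P(x')=\hZ_t(0)\hZ_t(x')$. Since $\Pi\le\Pi^\theta=\hat N^\theta P^{-\theta}$,
association gives
\[
\E[\Pi(x')]\le\E[\hat N(x')^\theta]\;\E[P(x')^{-\theta}],
\]
and also $\E[P^{-\theta}\Pi]\le\E[\hat N^\theta]\,\mh_{-4\theta}(t)$. By Propositions~\ref{P:cross}
and \ref{P:frac}, Lemma~\ref{L:neg} and \eqref{E:Psi},
\[
\E[P(x')^{-\theta}]-\mh_{-\theta}(t)^2=\theta^2\int_{x'}^\infty\E[P(z)^{-\theta}\Pi(z)]\,\ud z
\le C\Lambda^Ce^{C\Lambda^{1/2}-\Lambda/6}\le C .
\]
As $\mh_{-\theta}\ge1$, we get $\E[P(x')^{-\theta}]\le C\mh_{-\theta}(t)^2$. Integrating over
$x'\ge x$ and applying Proposition~\ref{P:frac} once more proves the upper bound.
\end{proof}

\begin{proof}[Lower bound]
First let $\Lambda\ge\Lambda_0$, a large constant, and put $L=\Lambda^{7/16}$. Set $T=1$ if
$x\ge t$ and $T=\theta^{-3}L$ if $x<t$. Let $t'=t-T\ge t/2$.

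Condition on the noise after time $t'$. By association, the conditional covariance of
$\log Z_t(0)$ and $\log Z_t(x)$ is nonnegative. So $\cC_t(x)$ is at least the covariance of the
conditional means. By bilinearity, this says that
\begin{equation}\label{E:reduce}
\cC_t(x)\ge\E[\cC_T(\rho,\sigma)],
\end{equation}
where $\rho$ and $\sigma$ are \emph{independent} and have the laws of $U^0_{t'}/Z_{t'}(0)$ and
$U^x_{t'}/Z_{t'}(x)$. The law of $\sigma$ is the reflection of the law of $\rho$ about $x/2$.

Apply Proposition~\ref{P:end} at time $t'$, with the same $\theta$ and with $\bar y=x/2$. It gives
\[
\P\big(\rho(I)\ge e^{-D-CL/\theta}\big)\ge Me^{\theta D-CL},\qquad
M\coloneqq\mh_{-\theta}(t')\exp\Big(\frac{\theta^3t'}{24}-\frac{\theta x^2}{8t'}\Big).
\]
By Lemmas~\ref{L:pos} and \ref{L:neg},
$\mh_{-\theta}(t)\le\mh_{-\theta}(t')\,\mh_{-\theta}(T)\le e^{CL}\mh_{-\theta}(t')$. Since
$\theta^3T\le L$, \eqref{E:Psi} gives $M^2\ge\mh_{-\theta}(t)^2e^{-t\Psi(x/t)-CL}$. It remains to
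show that $\cC_t(x)\ge\theta^{-2}M^2e^{-CL}$.

If $x\ge t$, then $\theta=1$ and $\E[\rho(I)]\ge Me^{-CL}$. The bound follows from
\eqref{E:reduce} and Lemma~\ref{L:layer}(a).

If $x<t$, then $x=\theta t$ and $D\le\theta^2(t^2-t'^2)/(8t')+1/\theta\le CL/\theta$. Let
$I_i=\theta^{-2}[i,i+1)$. By association, \eqref{E:shear} and Lemma~\ref{L:pos},
\[
\P\Big(\sum_{|i|>\Lambda}\rho(I_i)^\theta>1\Big)
\le\mh_{-\theta}(t')\,\mh_\theta(t')\sum_{|i|>\Lambda}e^{-(|i|-1)^2/(2\Lambda)}
\le C\Lambda^CMe^{-\Lambda/4},
\]
where we used $\theta x^2/(8t')\le\Lambda/4$. This is negligible compared with $Me^{-CL}$. So each of
$\rho$ and $\sigma$ satisfies the hypotheses of Lemma~\ref{L:layer}(b) with probability at least
$Me^{-CL}$. The bound follows from \eqref{E:reduce}.

Finally let $\Lambda<\Lambda_0$. It suffices to show $\cC_t(x)\ge ct^{2/3}$. If $t\le\Lambda_0$, apply
Lemma~\ref{L:layer}(a) to two point masses. If $t>\Lambda_0$, monotonicity gives
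$\cC_t(x)\ge\cC_t(\Lambda_0^{1/3}t^{2/3})$, and the case already proved applies.
\end{proof}

\subsection{Proof of Theorem~\ref{T:far}}

Let $t\ge t_0$, $\tau=t/2$ and $\beta(y)\coloneqq\E[\bG(\tau,y;0,0)/Z_t(0)]$. In \cite{CJ}, the limit
of such a ratio at fixed time is found by shear mixing. Here we need a rate that is uniform in $t$.

\begin{lemma}[One-point expansion]\label{L:beta}
If $\lambda=y/\tau$ is large, then, uniformly in $t\ge t_0$,
\[
\beta(y)=m_{-1}(t)\big(1-\lambda^{-1}+O(\lambda^{-3/2})\big).
\]
\end{lemma}

\begin{proof}
Write $\bG_s(z)=\bG(s,z;0,0)$ and $q_s(z)=p_{s(1-s/\tau)}(z-\lambda s)$. The mild equation is
$\bG_\tau(y)=1+\int_0^\tau\!\int q_s(z)\bG_s(z)\,\xi(\ud s\,\ud z)$. By Gaussian integration by parts,
\begin{equation}\label{E:beta}
m_{-1}(t)-\beta(y)=\int_0^\tau\!\!\int_\R q_s(z)p_s(z)\,\Theta(s,z)\,\ud z\,\ud s,\qquad
\Theta(s,z)=\E\Big[\frac{\bG_s(z)^2V_s(z)}{Z_t(0)^2}\Big].
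\end{equation}
Let $\tilde\E$ be the expectation tilted by $V_s(z)^{-1}/m_{-1}(t-s)$. This tilt does not change the
law of $\bG_s$. Put
\[
Y=\frac{Z_t(0)}{V_s(z)}=\int p_s(z')\,\bG_s(z')\,\frac{V_s(z')}{V_s(z)}\,\ud z'.
\]
Then $\Theta-m_{-1}(t)=m_{-1}(t-s)\,\tilde\E[(\bG_s(z)^2-Y)Y^{-2}]$. Also $m_{-1}(t-s)\le m_{-1}(t)$,
because $t\mapsto Z_t(0)$ is a martingale.

Use \eqref{E:inc} with $a=-1$. Under the tilt, the $L^k$ norms of $(V_s(z')/V_s(z))^{\pm1}-1$ are at
most $C|z-z'|^{1/2}e^{C|z-z'|}$. Combine this with \eqref{E:crude}, using Minkowski's inequality for
$Y-1$ and Jensen's inequality for $Y^{-1}$. We obtain
\[
\big|\Theta(s,z)/m_{-1}(t)-1\big|\le C\big(s^{1/4}+|z|^{1/2}\big)e^{C(s+|z|)} .
\]

The product $q_sp_s$ equals $p_{2s-s^2/\tau}(\lambda s)$ times a Gaussian density with mean in
$[0,\lambda s]$ and variance at most $s$. So replacing $\Theta$ by $m_{-1}(t)$ in \eqref{E:beta} costs at most
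\[
Cm_{-1}(t)\int_0^\infty s^{-1/2}\big(s^{1/4}+(\lambda s)^{1/2}\big)e^{-\lambda^2s/4+C\lambda s}\,\ud s
\le Cm_{-1}(t)\lambda^{-3/2}.
\]
Finally, the substitution $s=s'/\lambda^2$ and the identity $\int_0^\infty p_{2s}(s)\,\ud s=1$ give
$\int_0^\tau p_{2s-s^2/\tau}(\lambda s)\,\ud s=\lambda^{-1}+O(\lambda^{-3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:far}]
Let $v=x/t$ be large, and let $B,B'$ be independent Brownian motions from $0$ and $x$. The event
$\{B_t>B_t'\}$ has probability $Q_t(x)=\int_x^\infty p_{2t}$. Let $\mu$ be the law of
$(y,z,y',z')=(B_\tau,B_t,B'_\tau,B_t')$ given this event. By the Chapman--Kolmogorov identity,
$\E[\Pi(x)]=Q_t(x)\int\E[F_1F_2F_3]\,\ud\mu$, where
\[
F_1=\frac{\bG(\tau,y;0,0)}{Z_t(0)},\qquad F_2=\frac{\bG(\tau,y';0,x)}{Z_t(x)},\qquad
F_3=\bG(t,z;\tau,y)\,\bG(t,z';\tau,y').
\]
The same formula without the two denominators gives $\E[N(x)]$.

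Under $\mu$, the overshoot $z-z'$ exceeds $d$ with probability at most $e^{-d^2/(4t)}$. Given the
overshoot, the four coordinates are Gaussian with variances at most $t$, and their means are within
$z-z'$ of $(\frac x4,\frac x2,\frac{3x}4,\frac x2)$. So all four lie within $xv^{-1/2}$ of these
values, except on a set of $\mu$-measure at most $Ce^{-cvt}$. By \eqref{E:crude}, that set
contributes $O(e^{Ct-cvt})=O(v^{-3/2})$ to both integrals.

Off that set, the segments of $F_1,F_2,F_3$ are separated by $x/5$. Lemmas~\ref{L:sep} and \ref{L:beta} give
\begin{align*}
\E[F_1F_2F_3]&=\beta(y)\,\beta(x-y')\,\E[F_3]+O(e^{-cv^2t}),\\
\beta(y)\,\beta(x-y')&=\kappa(t)\big(1-4/v+O(v^{-3/2})\big).
\end{align*}
Without the denominators, the integrand is $\E[F_3]+O(e^{-cv^2t})$. Since $\kappa(t)\ge1$ and
$\E[N(x)]\ge Q_t(x)$, it follows that
\[
\E[\Pi(x)]=\kappa(t)\,\E[N(x)]\,\big(1-4/v+O(v^{-3/2})\big).
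\]

By \eqref{E:EN} and reflection at the first meeting time,
$\E[N(x)]=\frac12\mathbf E[e^{\mathsf L};\mathsf L>0]$. By L\'evy's theorem, $2\mathsf L$ has density
$2p_{2t}(x+\cdot)$ on $(0,\infty)$. Using $p_{2t}(x+d)=p_{2t}(x)e^{-vd/2-d^2/(4t)}$, we get
\[
\E[N(x)]=\int_0^\infty e^{d/2}p_{2t}(x+d)\,\ud d=Q_t(x)\big(1+1/v+O(v^{-2})\big).
\]
Hence $\E[\Pi(x)]=\kappa(t)Q_t(x)\big(1-3t/x+O((t/x)^{3/2})\big)$.

Apply this at every $x'\ge x$ and integrate, using Proposition~\ref{P:cross} and
$\int_x^\infty Q_t=\Ifl(t,x)$. On $[x,\infty)$ we have $-Q_t'/Q_t\ge v/2$, so the mean of $x'-x$ under
the weight $Q_t(x')$ is at most $2/v$. Replacing $t/x'$ by $t/x$ therefore causes a relative error $O(v^{-3})$.
\end{proof}

\subsection{Proof of Corollary~\ref{C:main}}

Part (ii) is \eqref{E:main-m} with $\theta=1$, since $\kappa(t)=e^{t/12}\mh_{-1}(t)^2$.

For (i), take $K$ from Theorem~\ref{T:far} with $t_0=1$. If $x\le Kt$, then $\Lambda\to\infty$, and
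Theorem~\ref{T:main} and \eqref{E:Psi} apply. If $x\ge Kt$, then $\Ifl(t,x)$ is comparable to
$t^{3/2}x^{-2}e^{-x^2/(4t)}$. Theorem~\ref{T:far} and (ii) give
$\log(t^{-2/3}\cC_t(x))=-t\Psi(x/t)+O(\sqrt x)$, while $t\Psi(x/t)\ge x/6$.

For (iii), fix $u\ge1$ and let $t\to\infty$ in \eqref{E:main} with $x=2ut^{2/3}$. Then
$\theta=2ut^{-1/3}$, $\Lambda=8u^3$ and $t\Psi(x/t)=\frac43u^3$. By Lemmas~\ref{L:neg} and
\ref{L:pos}, every exponential moment of $t^{-1/3}\log\hZ_t(0)$ is bounded in $t$. So
\eqref{E:Airy-limit} yields
\[
e^{-Cu^{21/16}}\le
\frac{\Cov[\cA_1(u),\cA_1(0)]}{\big(\E[e^{-2u\cA_1(0)}]\big)^2\,e^{-\frac43u^3}}\le Cu^C .
\]
The variable $2\cA_1(0)$ has the GOE Tracy--Widom distribution $F_1$, and
$\log F_1(-s)=-s^3/24+O(s^{3/2})$ as $s\to\infty$ \cite{BBD}. Laplace's method, with maximum at
$s=\sqrt{8u}$, gives $\log\E[e^{-2u\cA_1(0)}]=\frac{4\sqrt2}3u^{3/2}+O(u^{3/4})$. This proves (iii). \qed

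\end{document}
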